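\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sF}{\mathscr F}
\newcommand{\Ms}{\overline{\mathcal M}_{g,n}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\LogPic}{\mathrm{LogPic}}
\newcommand{\TroJac}{\mathrm{TroJac}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aj}{\mathrm{aj}}
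\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cKl}{\mathrm{logK}^\circ}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\lvir}[1]{[#1]^{\ell\mathrm{vir}}}
\newcommand{\Mgp}{\overline M^{\,\mathrm{gp}}}
\newcommand{\tG}{\widetilde G}

\title[The $K$-theoretic double ramification class as a Koszul complex]
{On the $K$-theoretic logarithmic double ramification class\\ as a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Chou, Herr, Holmes, Huq-Kuruvilla and Lee constructed a logarithmic double ramification class in $K$-theory, proved a $\GL_k(\ZZ)$-invariant product formula for it, and expressed it by a Grothendieck polynomial. We give short proofs of these theorems. The class is represented by a perfect complex, which for marked stable curves is the Koszul complex of a section, found by Dudin, of a vector bundle of rank $g$. No determinantal resolution or logarithmic Gysin map is needed.
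\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\vec a=(a_1,\dots,a_n)$ be integers with sum zero. The pointed curves $(C,p_1,\dots,p_n)$ of genus $g$ with
\[
\OO_C\Big(\sum_i a_ip_i\Big)\simeq\OO_C
\]
form the double ramification locus. Its virtual class in the Chow ring of $\Ms$ was computed by Janda, Pandharipande, Pixton and Zvonkine \cite{JPPZ}. The class has a refinement on log blowups of $\Ms$ \cite{Hol,HPS}, which satisfies a product formula \cite{HPS,HS} and was computed in \cite{HMPPS,CH}. Amini, Chou, Herr, Holmes, Huq-Kuruvilla and Lee \cite{ACHHHL} lifted the refined class, the product formula and the computation to $K$-theory. This note gives simpler proofs of those three results.

\subsection{The double ramification class}

Let $C/B$ be a log curve over a log smooth base, and let $P$ be a log line bundle of degree zero on $C$. The locus $\DR_P$ where $P$ is fiberwise trivial carries a class $\lvir{\DR_P}$, recalled in \S\ref{ss:locus}. We write $\DR_{P,\vec a}$ for the locus attached to $P(-\sum a_ip_i)$. The basic example is $B=\Ms$ with $P$ trivial.

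\begin{theorem}[= Theorem \ref{thm:colimit}; {\cite[Theorem 1.3]{ACHHHL}}]\label{intro:colimit}
The class $\lvir{\DR_P}$, pushed forward to $B$, lies in the colimit log $K$-theory ring $\cKl(B)$.
\end{theorem}

\subsection{Product formula}

Products of these classes depend only on the group generated by the bundles, once the number of factors is fixed and generators are changed by an invertible matrix.

\begin{theorem}[= Theorem \ref{thm:product}; {\cite[Theorems 1.4, 4.19]{ACHHHL}}]\label{intro:product}
Let $P_1,\dots,P_k$ be log line bundles on $C/B$, and let $A$ be an $n\times k$ integer matrix with columns $\vec a_i$, each of sum zero. For $M=(m_{it})\in\GL_k(\ZZ)$, let $\vec b_t$ be the columns of $AM$ and put $P'_t=\bigotimes_iP_i^{m_{it}}$. Then
\[
\prod_{i=1}^k\lvir{\DR_{P_i,\vec a_i}}=\prod_{t=1}^k\lvir{\DR_{P'_t,\vec b_t}}\qquad\in\cKl(B),
\]
and both sides equal the class of the locus where all $k$ conditions hold.
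\end{theorem}

\subsection{Formulas for the class}

For vector bundles $E$ and $F$, the operator of \cite[Definition 1.5]{ACHHHL} is
\[
\tG(E-F)=1-[\det E]\cdot\left[\frac{\lambda_t(F^\vee)}{\lambda_{t^{-1}}(E)}\right]_{\mathrm{coeff}\ t^{\rk E}},
\qquad \lambda_t=\sum_i\lambda^i\,t^i,
\]
where the fraction is expanded in powers of $t^{-1}$. Substituting $\lambda_t(F^\vee)=t^{\rk F}[\det F]^{-1}\lambda_{t^{-1}}(F)$ gives a closed form. If $x=[E]-[F]$ has rank $1-g$, then
\begin{equation}\label{eq:G}
\tG(x)=1-\det(x)\cdot\lambda^{g-1}(-x).
\end{equation}
Thus $\tG(x)$ depends only on $x$, and it does not change when $x$ is multiplied by a line bundle.

\begin{theorem}[= Theorems \ref{thm:formula} and \ref{thm:roots}; {\cite[Theorems 1.8, 6.9]{ACHHHL}}]\label{intro:formula}
Let $\cJ\to\Ms$ be a compactified Jacobian with universal line bundle $\sF$ and zero section $e$. Then
\[
e_*[\OO_{\Ms}]=\tG(R\pi_*\sF)\qquad\in K_\circ(\cJ).
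\]
If $C/B$ is stable and $\aj:\widetilde B\to\cJ$ is the Abel--Jacobi map of $P$, then
\[
\lvir{\DR_P}=\aj^*\,\tG(R\pi_*\sF)\qquad\in K_\circ(\widetilde B).
\]
Over $\ZZ[1/r]$, let $\epsilon:\cJ^{1/r}\to\cJ$ be the stack of $r$th roots of $\sF$. Then $\tG(R\pi_*\sF^{1/r})$ is the class of the locus where the root is trivial, and $\epsilon_*\tG(R\pi_*\sF^{1/r})=\tG(R\pi_*\sF)$.
\end{theorem}

\subsection{Simplifications and earlier work}

The only earlier proofs of these theorems known to us are those of \cite{ACHHHL}. Ours differ from them in two ways.

\begin{enumerate}
\item In \cite{ACHHHL}, the zero section of $\cJ$ is presented as a degeneracy locus of a map between bundles of large rank. Its class is found from a Thom--Porteous formula on stacks, which rests on the Eagon--Northcott resolution. We twist \emph{down} by one marked point instead of up by an ample divisor. The zero section becomes the zero scheme of a regular section of a rank $g$ bundle $V$, and $\tG(R\pi_*\sF)$ is simply $\sum_j(-1)^j[\wedge^jV^\vee]$. The argument is the same for $r$th roots and in genus zero. When $n=0$, we use a Koszul complex on a projective bundle.

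\item In \cite{ACHHHL}, Theorems \ref{intro:colimit} and \ref{intro:product} are proved with log Gysin maps, compatibilities of obstruction theories, and a functoriality theorem for Artin fans. We represent the class by the derived pullback of the zero section of the ordinary Jacobian. Both theorems then follow from formal properties of derived pullback, as isomorphisms of complexes.
\end{enumerate}

The section of $V$ is due to Dudin \cite[\S3.1]{Dud}, and Picard bundles such as $V$ go back to Mattuck and Schwarzenberger \cite{Sch}. Dudin identified the zero locus as a set, on one compactified Jacobian over $\mathbb C$, and obtained its rational Chow class from the Thom--Porteous formula and a multiplicity computation. We identify it as a functor, which is what $K$-theory requires. The Brill--Noether approach to the double ramification cycle is developed further in \cite{HKP,CH}. The projective bundle used for $n=0$ is the classical device of Kempf and Laksov \cite{KL}, and it appears in Chow theory in \cite{CH}. Working on an open set where the Abel--Jacobi map lands in the ordinary Jacobian is Holmes's idea \cite{Hol}. The use of its group law in the product formula comes from \cite{HPS,HS}.

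Two other results of \cite{ACHHHL} are neither used nor reproved here: the general Thom--Porteous formula (Theorem 1.6 there) and the comparison with the obstruction theory of stable maps (Theorem 1.2 there). We take only definitions from that paper.

\subsection{Background and conventions}

Stacks are of finite type over $\ZZ$. Log structures, and fiber products of log stacks, are fine and saturated. We write $K_\circ$ and $K^\circ$ for the Grothendieck groups of coherent sheaves and of vector bundles. A perfect complex has a class in $K_\circ$, the alternating sum of its cohomology sheaves. On a smooth stack, $K_\circ$ is the Grothendieck ring of perfect complexes, and we follow \cite{ACHHHL} in identifying it with $K^\circ$. (If the resolution property fails, read $K^\circ$ as the ring of perfect complexes.)

A \emph{model} of a log smooth stack $B$ is a log alteration $S\to B$. It is \emph{free} if it has a strict map to $[\mathbb A^1/\mathbb G_m]^N$ for some $N$. Free models are smooth, and every model is refined by a free one \cite[Theorem 4.6.2]{ACMW}. The ring $\cKl(B)$ is the colimit of the rings $K^\circ(S)$ over free models. Its transition maps and product are described in \cite{ACHHHL} by Gysin maps, which on these smooth stacks are ordinary pullback and tensor product.

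\section{The log double ramification class as a perfect complex}

\subsection{The double ramification locus}\label{ss:locus}

\begin{situation}\label{sit:log}
Let $B$ be a log smooth log algebraic stack and $\pi:C\to B$ a prestable vertical log curve of genus $g$. Let $\LogPic$ be the degree zero part of its log Picard sheaf. Fix a tuple $\vec P=(P_1,\dots,P_k)$ of sections of $\LogPic$ over $B$.\footnote{In nonzero degree the loci are empty and the classes vanish.}
\end{situation}

Let $\Jac\to B$ be the space of line bundles of multidegree zero, with the log structure pulled back from $B$. It is a smooth separated commutative group of relative dimension $g$, with Lie algebra $\mathbb E^\vee=R^1\pi_*\OO_C$. By \cite[Theorem A]{MW}, $\LogPic$ is a commutative group with finite diagonal, and it contains $\Jac$ as a subgroup. We write $e$ for the zero section of any of these groups or their powers over $B$, and $\OO_e$ for its structure sheaf.

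The locus $\DR_{\vec P}$ is the fiber product of $\vec P:B\to\LogPic^{\times k}$ with $e$. It is finite over $B$. For a model $S$, put $Z_S=\DR_{\vec P}\times_BS$.

\begin{definition}\label{def:adapted}
A model $S$ is \emph{adapted} to $\vec P$ if $Z_S\to S$ factors through an open substack $j:U\subseteq S$ on which $\vec P$ is given by a morphism $\sigma:U\to\Jac^{\times k}$.
\end{definition}

A refinement of an adapted model is adapted, and a model adapted to every $P_i$ is adapted to $\vec P$. Adapted models exist. For stable curves, a compactified Jacobian supplies one (see the proof of Theorem \ref{thm:formula}), and Lemma \ref{lem:adapted} treats the general case.

On an adapted model, $Z_S=\sigma^{-1}(e)$ is a strict closed substack of $U$. It is also closed in $S$, being finite over $S$. Its normal cone embeds in the pullback $(\mathbb E^\vee)^{\oplus k}$ of the normal bundle of $e$. Intersecting with the zero section of that bundle defines
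\[
\vir{Z_S}=0^![\OO_{C_{Z_S/S}}]\qquad\in K_\circ(Z_S).
\]
Since $S\to B$ is log \'etale and $Z_S\to S$ is strict, $C_{Z_S/S}$ is the log normal cone of $Z_S$ over $B$. So $\vir{Z_S}$ is the value on $S$ of the class $\lvir{\DR_{\vec P}}$ defined by the Abel--Jacobi obstruction theory in \cite[\S\S3.1, 4.2]{ACHHHL}.\footnote{Using the log Picard stack in place of the sheaf divides the cone and the bundle by the same additive groups. This does not change the class.}

\subsection{The class in colimit log $K$-theory}

We use the following elementary fact. Let $Z\subseteq U\subseteq S$, with $Z$ closed and $U$ open in $S$.
\begin{equation}\label{eq:support}
\text{A complex on $S$ which is acyclic off $Z$ is determined by its restriction to $U$.}
\end{equation}
Indeed, $Rj_*$ is inverse to restriction on such complexes, as one checks on $U$ and on $S\setminus Z$.

\begin{definition}
On an adapted model, set $\cD_S(\vec P)=Rj_*L\sigma^*\OO_e$.
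\end{definition}

The zero section of a smooth group is a regular immersion. Hence $\cD_S(\vec P)$ is perfect on $U$. It is acyclic off $Z_S$, so it is perfect on $S$, and by \eqref{eq:support} it does not depend on $U$. Its cohomology sheaves are the $\OO_{Z_S}$-modules $\mathcal Tor_i^{\Jac^{\times k}}(\OO_U,\OO_e)$.

The next lemma is the standard agreement of the two definitions of Gysin pullback along a regular immersion (compare \cite{And,Qu}). We include the argument.

\begin{lemma}\label{lem:tor}
We have $\vir{Z_S}=\sum_i(-1)^i[\mathcal H^i(\cD_S(\vec P))]$ in $K_\circ(Z_S)$.
\end{lemma}

\begin{proof}
Deform $e:B\to\Jac^{\times k}$ and $Z_S\to U$ to their normal cones. This gives a map $\mathcal U\to\mathcal X$ of stacks flat over $\PP^1$. Its fiber at $0$ is $\sigma$, and its fiber at $\infty$ is $C_{Z_S/S}\to(\mathbb E^\vee)^{\oplus k}$. The regularly immersed substack $B\times\PP^1\subseteq\mathcal X$ has preimage $Z_S\times\PP^1$. So the sheaves $\mathcal Tor_i^{\mathcal X}(\OO_{\mathcal U},\OO_{B\times\PP^1})$ define a class $\kappa\in K_\circ(Z_S\times\PP^1)$. By flatness over $\PP^1$, the derived restrictions of $\kappa$ to $0$ and $\infty$ are the two sides of the formula. Both equal the pushforward of $\kappa\cdot(1-[\OO(-1)])$ to $Z_S$.
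\end{proof}

\begin{theorem}\label{thm:colimit}
If $q:S'\to S$ is a map of adapted models, then $Lq^*\cD_S(\vec P)\simeq\cD_{S'}(\vec P)$. Consequently the pushforwards of the classes $\vir{Z_S}$ to the free adapted models define an element $\lvir{\DR_{\vec P}}\in\cKl(B)$.
\end{theorem}

\begin{proof}
Both complexes are acyclic off $Z_{S'}$, and both restrict to $L(\sigma q)^*\OO_e$ on $q^{-1}(U)$. Apply \eqref{eq:support} and Lemma \ref{lem:tor}.
\end{proof}

\begin{remark}
Locally, $q$ is a flat base change of a proper birational map of toric stacks, so $Rq_*\OO_{S'}=\OO_S$. The projection formula gives $Rq_*\cD_{S'}(\vec P)\simeq\cD_S(\vec P)$, and d\'evissage then gives $q_*\vir{Z_{S'}}=\vir{Z_S}$ in $K_\circ(Z_S)$. So the classes also define an element of limit log $K$-theory.
\end{remark}

\subsection{Product formula}

For $M=(m_{it})\in\GL_k(\ZZ)$, let $\vec PM$ be the tuple with entries $P'_t=\bigotimes_iP_i^{m_{it}}$.

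\begin{theorem}\label{thm:product}
On a model $S$ adapted to all $P_i$ and all $P'_t$, there are isomorphisms
\[
\cD_S(P_1)\otimes^L\dots\otimes^L\cD_S(P_k)\simeq\cD_S(\vec P)\simeq\cD_S(\vec PM)\simeq\cD_S(P'_1)\otimes^L\dots\otimes^L\cD_S(P'_k).
\]
Hence $\prod_i\lvir{\DR_{P_i}}=\lvir{\DR_{\vec P}}=\prod_t\lvir{\DR_{P'_t}}$ in $\cKl(B)$.
\end{theorem}

\begin{proof}
The matrix $M$ acts by a group automorphism on $\LogPic^{\times k}$, so $\DR_{\vec P}=\DR_{\vec PM}$. All four complexes are therefore acyclic off the same locus $Z_S$. By \eqref{eq:support}, we may work on the intersection $U$ of the $2k$ open sets of Definition \ref{def:adapted}. There $\vec P$ is given by $\sigma=(\sigma_1,\dots,\sigma_k):U\to\Jac^{\times k}$.

Both $\Jac$ and its zero section are flat over $B$. So the structure sheaf of the zero section of $\Jac^{\times k}$ is the derived tensor product of the sheaves $\mathrm{pr}_i^*\OO_e$. Applying $L\sigma^*$ gives the first isomorphism, and the third is proved in the same way.

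The tuple $\vec PM$ is given by $\mu\circ\sigma$, where $\mu$ is the automorphism of $\Jac^{\times k}$ defined by $M$. Since $\mu$ preserves the zero section, $\mu^*\OO_e=\OO_e$. This gives the second isomorphism. Finally, take $S$ free and pass to classes.
\end{proof}

Theorem \ref{intro:product} is this statement for the bundles $P_i(-\sum_la_{li}p_l)$.

\section{The double ramification class as a zero locus}

\subsection{A section of a Picard bundle}

No log geometry is involved in this subsection or the next.

\begin{situation}\label{sit:taut}
Let $\pi:C\to Y$ be a family of prestable curves of genus $g$ over an algebraic stack, possibly with balanced twisted nodes. Let $L$ be a line bundle of total degree zero on $C$ such that
\begin{equation}\tag{$*$}\label{eq:star}
\text{on every geometric fiber, a nonzero section of $L$ vanishes nowhere.}
\end{equation}
Let $Z(L)\subseteq Y$ be the substack of maps $T\to Y$ for which $L_T$ is the pullback of a line bundle on $T$.
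\end{situation}

Twisted curves are tame, so cohomology and base change applies to them. Riemann--Roch gives $\chi(L)=1-g$ on each fiber, also in the twisted case \cite[Theorem 7.2.1]{AGV}.

\begin{lemma}[compare {\cite[\S3.1]{Dud}}]\label{lem:section}
Suppose that $\pi$ has a section $p$ through its smooth locus. Then
\[
V=R^1\pi_*(L(-p))\otimes p^*L^\vee
\]
is a vector bundle of rank $g$, and $[R\pi_*L]=[p^*L]\cdot(1-[V])$. Moreover, $V$ has a section $s$ whose zero scheme is $Z(L)$.
\end{lemma}

\begin{proof}
After twisting $L$ by a line bundle from $Y$, we may assume $p^*L=\OO_Y$. By \eqref{eq:star}, the bundle $L(-p)$ has no nonzero section on any fiber. So $V$ is locally free of rank $-\chi(L(-p))=g$, and its formation commutes with base change. The sequence $0\to L(-p)\to L\to L|_p\to0$ gives the formula for $[R\pi_*L]$. It also gives a connecting map $s:\OO_Y\to V$ and, for every $T\to Y$, an exact sequence
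\[
0\longrightarrow\pi_*L_T\longrightarrow\OO_T\xrightarrow{\ s_T\ }V_T.
\]
Thus $s_T=0$ if and only if $L_T$ has a section equal to $1$ along $p$. By \eqref{eq:star}, such a section trivializes $L_T$. Conversely, if $L_T$ is pulled back from $T$, then it is the pullback of $p^*L_T=\OO_T$, so it has such a section.
\end{proof}

\begin{proposition}\label{prop:class}
In Situation \ref{sit:taut}, suppose that $Z(L)\to Y$ is a regular closed immersion of codimension $g$. Suppose that $\pi$ has a section through its smooth locus, or that the coarse curve has a relatively ample line bundle. Then
\[
[\OO_{Z(L)}]=\tG(R\pi_*L)
\]
in the Grothendieck group of perfect complexes on $Y$. In the first case, the Koszul complex of $s$ resolves $\OO_{Z(L)}$.
\end{proposition}

\begin{proof}[Proof when $\pi$ has a section]
At a point of $Z(L)$, the $g$ components of $s$ generate an ideal which is also generated by a regular sequence of length $g$. The two systems of generators differ by an invertible matrix. So the Koszul complex of $s$ resolves $\OO_{Z(L)}$, and
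\[
[\OO_{Z(L)}]=\sum_{i=0}^g(-1)^i[\wedge^iV^\vee].
\]
On the other hand, \eqref{eq:G} and Lemma \ref{lem:section} give
\[
\tG(R\pi_*L)=\tG(1-V)=1-[\det V^\vee]\sum_{i=0}^{g-1}(-1)^i[\wedge^{g-1-i}V].
\]
The two expressions agree because $\det V^\vee\otimes\wedge^{g-1-i}V=\wedge^{i+1}V^\vee$.
\end{proof}

\subsection{Curves without marked points}

This subsection is needed only when $n=0$.

\begin{proof}[Proof of Proposition \ref{prop:class} in the second case]
We first represent $R\pi_*L$ by a complex of vector bundles $E\to F$, compatibly with base change. To do so, push $L$ forward to the coarse curve, where it remains flat over $Y$. Write it as a quotient of $\mathcal A=\pi^*\pi_*(L\otimes H)\otimes H^{-1}$ for a sufficiently ample $H$, with kernel $\mathcal K$. Neither $\mathcal A$ nor $\mathcal K$ has sections on any fiber, so we can take $E=R^1\pi_*\mathcal K$ and $F=R^1\pi_*\mathcal A$. Adding $\OO_Y$ to both terms, we may assume $a=\rk E\geq1$. We have $\rk F=a+g-1$.

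Let $q:\PP(E)\to Y$ be the bundle of lines, and let $s$ be the section of $q^*F(1)$ given by $\OO(-1)\to q^*E\to q^*F$. A $T$-point of its zero scheme is a line bundle $\Lambda$ on $T$ with a map $\pi^*\Lambda\to L_T$ which is nonzero on each fiber. By \eqref{eq:star}, this map is an isomorphism. So $q$ maps the zero scheme isomorphically onto $Z(L)$.

The zero scheme is therefore a section of the smooth map $q$ over $Z(L)$, and it is regularly immersed in $\PP(E)$ with codimension $g+a-1=\rk F$. As before, the Koszul complex of $s$ resolves it. Pushing forward gives
\[
[\OO_{Z(L)}]=\sum_{l\geq0}(-1)^l[\wedge^lF^\vee]\,[Rq_*\OO(-l)].
\]
The class $[Rq_*\OO(-l)]$ is $1$ for $l=0$, and it vanishes for $0<l<a$. For $l=a+i$ with $i\geq0$, Serre duality shows that it is
\[
(-1)^{a-1}[\det E]\,[(\mathrm{Sym}^iE^\vee)^\vee]=(-1)^{a-1+i}[\det E]\,\lambda^i(-E).
\]
Since $\wedge^{a+i}F^\vee=\det F^\vee\otimes\wedge^{g-1-i}F$, the sum becomes
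\[
1-\det(E-F)\sum_{i=0}^{g-1}[\wedge^{g-1-i}F]\,\lambda^i(-E)=1-\det(E-F)\,\lambda^{g-1}(F-E).
\]
This is $\tG(E-F)$ by \eqref{eq:G}.
\end{proof}

\subsection{Proof of the formula}

We use compactified Jacobians in the sense of \cite{ACHHHL}; those defined by small nondegenerate stability conditions are examples \cite{HKP,HMPPS}. Such a $\cJ$ is a smooth stack, proper over $\Ms$. It is an open substack of the moduli of admissible line bundles of total degree zero on quasistable models of stable curves, taken up to twists from the base. It comes with a universal curve $\pi:\mathscr C'\to\cJ$ and a universal bundle $\sF$, and it has the following properties.
\begin{enumerate}
\item It is a log alteration of $\LogPic$ containing $\Jac$ as a strict open substack. In particular, $\cJ\to\LogPic$ is a monomorphism.
\item On each geometric fiber, $\sF$ is trivial or has no nonzero section.
\end{enumerate}
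If $C/B$ is stable and $P\in\LogPic(B)$, then $\widetilde B=B\times_{\LogPic}\cJ$ is a model of $B$. The Abel--Jacobi map $\aj:\widetilde B\to\cJ$ is the projection. We write $\aj^*$ for derived pullback, which is the map denoted $\aj^!$ in \cite{ACHHHL}.

\begin{theorem}\label{thm:formula}
We have $e_*[\OO_{\Ms}]=\tG(R\pi_*\sF)$ in $K_\circ(\cJ)$. The model $\widetilde B$ is adapted to $P$, and
\[
\lvir{\DR_P}=\aj^*\,\tG(R\pi_*\sF)\qquad\in K_\circ(\widetilde B).
\]
If $n\geq1$, then $\cD_{\widetilde B}(P)$ is the Koszul complex of the section $\aj^*s$ of $\aj^*V$.
\end{theorem}

\begin{proof}
Property (2) implies \eqref{eq:star} for $\sF$. An admissible bundle has degree one on exceptional components, so $Z(\sF)$ lies in $\Jac$ and equals the zero section. The zero section is closed in $\cJ$, and it is a regular immersion of codimension $g$ because $\Jac\to\Ms$ is smooth. If $n\geq1$, the first marked point is a section of $\pi$. If $n=0$, then $\omega_\pi^{\otimes m}\otimes\sF$ is relatively ample for $m\gg0$. So Proposition \ref{prop:class} gives the first formula.

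By property (1), $Z_{\widetilde B}=\aj^{-1}(e)$. Hence $\widetilde B$ is adapted, with $U=\aj^{-1}(\Jac)$. The complex $L\aj^*\OO_e$ is acyclic off $Z_{\widetilde B}$. It restricts to $L\sigma^*\OO_e$ on $U$, because $\Jac$ and $e$ are flat over $\Ms$. By \eqref{eq:support}, it is $\cD_{\widetilde B}(P)$. The remaining statements follow from Lemma \ref{lem:tor} and Proposition \ref{prop:class}.
\end{proof}

\subsection{Passing to $r$th roots}

We now work over $\ZZ[1/r]$. The stack $\epsilon:\cJ^{1/r}\to\cJ$ parameterizes twisted curves with coarse space $\mathscr C'$ and stabilizers $\mu_r$ at the nodes, together with an $r$th root $\sF^{1/r}$ of the pullback of $\sF$. Put $Z^{1/r}=Z(\sF^{1/r})$. We use two facts from \cite{Ols,Chi}.
\begin{itemize}
\item The stack $\Ms(r)$ of such twisted stable curves is \'etale locally on $\Ms$ a base change of the map $[\mathbb A^m/\mu_r^m]\to\mathbb A^m$ which raises each coordinate to the $r$th power.
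\item The stack of $r$th roots of a line bundle on a family of twisted curves is \'etale over the base.
\end{itemize}

\begin{theorem}\label{thm:roots}
We have $[\OO_{Z^{1/r}}]=\tG(R\pi_*\sF^{1/r})$ on $\cJ^{1/r}$, and
\[
\epsilon_*\tG(R\pi_*\sF^{1/r})=\tG(R\pi_*\sF)\qquad\in K_\circ(\cJ).
\]
Consequently $\lvir{\DR_P}=\aj^*\epsilon_*\tG(R\pi_*\sF^{1/r})$ in $K_\circ(\widetilde B)$.
\end{theorem}

\begin{proof}
Let $u$ be a nonzero section of $\sF^{1/r}$ on a geometric fiber. The fiber is reduced, so $u^r$ is a nonzero section of $\sF$. Hence $u^r$ vanishes nowhere, and neither does $u$. This proves \eqref{eq:star} for $\sF^{1/r}$.

The open substack $\epsilon^{-1}(\Jac)$ is \'etale over $\Jac\times_{\Ms}\Ms(r)$, and so it is flat over $\Jac$. Therefore $\epsilon^{-1}(e)\subseteq\cJ^{1/r}$ is a regular closed immersion of codimension $g$, and $\epsilon^{-1}(e)$ is \'etale over $\Ms(r)$.

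Along $e$ we have $\sF=\pi^*\Lambda$ for a line bundle $\Lambda$ on $\Ms$. The substack $Z^{1/r}\subseteq\epsilon^{-1}(e)$ is the $\mu_r$-gerbe of $r$th roots of $\Lambda$ over $\Ms(r)$. It is \'etale over $\Ms(r)$, hence open in $\epsilon^{-1}(e)$. It is also closed, since by \eqref{eq:star} its points are those where $h^0(\sF^{1/r})>0$. So $Z^{1/r}$ is regularly immersed with codimension $g$, and Proposition \ref{prop:class} gives the first formula.

The map $b:Z^{1/r}\to\Ms$ is a $\mu_r$-gerbe followed by a root stack. Taking invariants of $\mu_r^m$ is exact, so $Rb_*\OO=\OO$. Thus $\epsilon_*[\OO_{Z^{1/r}}]=e_*[\OO_{\Ms}]$, and Theorem \ref{thm:formula} gives the rest.
\end{proof}

\begin{remark}
The stack $\epsilon^{-1}(\Jac)$ and its substack $Z^{1/r}$ are both smooth over $\Ms(r)$. So the immersion remains regular of codimension $g$ after any base change $B\to\Ms(r)$, and Proposition \ref{prop:class} applies to the pulled back family. This gives the version over a general base \cite[Proposition 6.15]{ACHHHL}, and shows that the codimension hypothesis made there holds automatically.
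\end{remark}

\appendix

\section{Existence of adapted models}

The following lemma is needed only to define the class when no compactified Jacobian is available. Similar statements for ordinary line bundles appear in \cite{Hol,HS}.

We use the exact sequence $0\to\Jac\to\LogPic\to\TroJac\to0$ and the local description of the tropical Jacobian \cite[\S\S3--4]{MW}, \cite[\S3]{HMOP}. Let $b$ be a geometric point of $B$ with dual graph $\Gamma_b$. Near $b$, a section of $\TroJac$ is represented by a homomorphism $H_1(\Gamma_b)\to\Mgp_B$. After pullback to any log scheme, the section vanishes exactly when this homomorphism is locally given by the monodromy pairing with an element of $H_1(\Gamma_b)$.

\begin{lemma}\label{lem:adapted}
In Situation \ref{sit:log}, every $P\in\LogPic(B)$ has an adapted model.
\end{lemma}

\begin{proof}
We may assume that $B$ is free, so that there is a surjection of sheaves $\ZZ^N\to\Mgp_B$. Let $z$ be a geometric point of $\DR_P$, with image $b$ in $B$. Since $P$ is trivial at $z$, we can represent its tropicalization near $b$ by a homomorphism $H_1(\Gamma_b)\to\Mgp_B$ which vanishes in $\Mgp_z$. Lift its values on a basis to a finite set $I\subseteq\ZZ^N$. Then $b$ has an open neighborhood $W\subseteq B$ such that $P$ lies in $\Jac$ on every log scheme over $W$ on which $I$ vanishes in $\Mgp$. The points of $\DR_P$ over $W$ at which $I$ vanishes form an open neighborhood of $z$. By quasicompactness, finitely many of these neighborhoods cover $\DR_P$. Let $(W_\alpha,I_\alpha)$ be the corresponding pairs.

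Let $S\to B$ be the log blowup which subdivides the orthant $\mathbb R_{\geq0}^N$ along the hyperplanes defined by the elements of all $I_\alpha$. At each point of $S$, each such element or its negative lies in $\overline M_S$. Let $U_\alpha\subseteq S$ be the open set of points over $W_\alpha$ at which $I_\alpha$ vanishes, and put $U=\bigcup_\alpha U_\alpha$. Then $P|_U$ lies in $\Jac$.

Let $z'$ be a geometric point of $Z_S$, with image $y$ in $S$. For some $\alpha$, the point $y$ lies over $W_\alpha$ and $I_\alpha$ vanishes at $z'$. The map $\overline M_{S,y}\to\overline M_{Z_S,z'}$ sends no nonzero element to zero, as is true for any morphism of log schemes. So $I_\alpha$ already vanishes at $y$, and $y\in U$.
\end{proof}

\end{document}
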